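# The truth-table degrees of Borel functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Day, Downey and Westrick classified the topological many-one and truth-table degrees of Baire class 1 functions. Kihara extended the many-one classification to all Borel functions. We classify the truth-table degrees of all Borel functions by an explicit set of ordinals. These degrees have order type $\omega_1^{\omega_1}$. Those of Baire class $\xi\ge1$ have order type $\omega_1^{\xi}$ for finite $\xi$ and $\omega_1^{\xi+2}$ for infinite $\xi$. We also determine exactly which functions can be computed from a Borel function with $n$ queries. As an application, we find all closed unital algebras of bounded Borel functions that are stable under continuous substitution.

## 1. Introduction

### The reducibilities

Let $f,g:2^\omega\to\mathbb R$ and let $p<q$ be rationals. A bit $b$ is a *correct $(p,q)$-answer for $f$ at $x$* if $f(x)\le p$ implies $b=0$ and $f(x)\ge q$ implies $b=1$. A *query* to $g$ consists of a continuous map $k:2^\omega\to2^\omega$ and rationals $p'<q'$. On input $x$ it may return any correct $(p',q')$-answer for $g$ at $k(x)$.

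Following Day, Downey and Westrick [DDW], write $f\le_{\mathbf{tt}}g$ if for all $p<q$ there are finitely many queries to $g$ and a Boolean function $h$ that always turns the returned bits into a correct $(p,q)$-answer for $f$ at the input. If one query and $h=\mathrm{id}$ suffice, write $f\le_{\mathbf m}g$.

Write $f\le_{\mathbf{tt}n}g$ if $n$ queries suffice for each pair $p<q$ when $h$ may also read a finite number of input bits, depending on the pair. For $n=1$ this is the relation $\le_{\mathbf{tt1}}$ of [DDW].

Functions on other compact metric spaces are compared in [DDW] by pulling them back to $2^\omega$, so our results cover them too.

### Previous results

Let $|f|$ be the Bourgain rank of a Baire 1 function (see [KL]), and let $\xi(f)$ be least with $|f|\le\omega^{\xi(f)}$. The main theorem of [DDW] describes the $\mathbf m$-degrees of discontinuous Baire 1 functions and shows that, for such functions,
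$$f\le_{\mathbf{tt}}g\iff \xi(f)\le\xi(g).\tag{1}$$
The same paper shows that $f\le_{\mathbf{tt1}}g$ iff $|f|\le|g|$.

Kihara [Ki] described the $\mathbf m$-degrees and the topological Turing degrees of all Borel functions, and of all functions under the axiom of determinacy (AD). His results imply that the $\mathbf{tt}$-degrees are well-ordered. They do not say which $\mathbf m$-degrees merge into one $\mathbf{tt}$-degree. To my knowledge, (1) is the strongest previous classification of $\mathbf{tt}$-degrees.

### New results

List the non-self-dual pairs of Wadge classes in increasing order as $\{\Gamma_\alpha,\check\Gamma_\alpha\}$, with $\Gamma_0=\{\emptyset\}$ and $\Gamma_1=\mathbf\Sigma^0_1$. Put $\Delta_\alpha=\Gamma_\alpha\cap\check\Gamma_\alpha$. A *$(p,q)$-separator* for $f$ is a set $S$ with $\{f\ge q\}\subseteq S\subseteq\{f>p\}$. Define
$$\rho(f)=\min\{\lambda:\ f\text{ has a $(p,q)$-separator in }\Delta_\lambda\text{ for all }p<q\}.$$
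This is the Wadge-theoretic rank underlying [Ki]. On Baire 1 functions it equals the Bourgain rank (Remark 9).

Write $\Omega=\omega_1$. Let $\psi_0(x)=\omega^x$. For $0<\gamma<\Omega$, let $\psi_\gamma$ enumerate the ordinals greater than $\Omega$ that are fixed by every $\psi_\delta$ with $\delta<\gamma$. These are the Veblen functions, started above $\Omega$. Let $G$ be the smallest set of ordinals such that
$$\psi_\gamma(\Omega\cdot y+\eta)\in G\quad\text{whenever } y\in G\cup\{0\},\ \ \gamma,\eta<\Omega,\ \ (\gamma,y,\eta)\ne(0,0,0).$$

**Theorem A.** For a discontinuous Borel function $f$, let $\bar\rho(f)$ be the least element of $G$ that is at least $\rho(f)$. For discontinuous Borel $f$ and $g$,
$$f\le_{\mathbf{tt}}g\iff\bar\rho(f)\le\bar\rho(g).$$
Every element of $G$ is a value of $\bar\rho$.

The countable elements of $G$ are the ordinals $\omega^\eta$ with $0<\eta<\Omega$, so Theorem A contains (1). The degrees of proper Baire class 2 correspond to the ordinals $\Omega^{\omega^\zeta}\cdot\omega^\eta$ with $0<\zeta<\Omega$ and $\eta<\Omega$.

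**Theorem B.** The $\mathbf{tt}$-degrees have the following order types.

| Functions | Order type |
|---|---|
| Baire class $n$, $1\le n<\omega$ | $\omega_1^{\,n}$ |
| Baire class $\xi$, $\omega\le\xi<\omega_1$ | $\omega_1^{\,\xi+2}$ |
| all Borel functions | $\omega_1^{\,\omega_1}$ |

Thus, already in proper Baire class 2, no rank with countable values can play the role of $\xi(f)$ in (1). This rules out, for example, the ranks of [EKV].

**Theorem C.** There is a commutative and associative operation $\boxplus$, given by the explicit ordinal recursion of Theorem 11, such that for all Borel $f,g$ and all $n\ge1$,
$$f\le_{\mathbf{tt}n}g\iff\rho(f)\le\sup_{\alpha<\rho(g)}\big((\underbrace{\alpha\boxplus\dots\boxplus\alpha}_{n})+1\big).$$
On countable ordinals, $\boxplus$ is the natural sum $\#$.

This sharpens [DDW] even in Baire class 1. If $|g|=\nu+1$, then $n$ queries to $g$ compute exactly the functions of Bourgain rank at most $(\nu\#\cdots\#\nu)+1$, with $n$ summands.

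Theorems A–C are theorems of ZFC. Under AD we also obtain a complete invariant for arbitrary functions (Theorem 8), but we do not claim an explicit list of its values beyond the Borel functions. Section 8 contains the application to function algebras and treats a noncompact domain.

## 2. Wadge theory

Sections 2–5 apply in either of two settings:

* the *Borel setting*: ZFC, with all sets and functions Borel;
* the *AD setting*: ZF + DC + AD, with arbitrary sets and functions.

Let $\theta$ be the length of the sequence $(\Gamma_\alpha)$ in the given setting. It has uncountable cofinality. Under AD it equals $\Theta$, the least nonzero ordinal onto which $2^\omega$ cannot be mapped. All indices are below $\theta$. The condition $\operatorname{cf}\alpha\le\omega$ includes $0$ and successor ordinals.

A *space* is a zero-dimensional Polish space, and $\mathcal N=\omega^\omega$. Every space embeds as a closed subset of $\mathcal N$, and nonempty closed subsets of spaces are retracts [Ke, 7.8, 2.8]. Hence Wadge classes make sense in every space, and (W1)–(W3) below transfer from $\mathcal N$. Neighbourhoods are taken clopen.

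We write $A\le_WB$ if $A$ is a continuous preimage of $B$. We write $A|Y$ for $A\cap Y$ regarded as a subset of the space $Y$. The subset of the empty space belongs to every class. Put $W_\alpha=\Gamma_\alpha\cup\check\Gamma_\alpha$. A set in $W_\alpha\setminus\Delta_\alpha$ is *$\alpha$-complete*, and $\alpha$ is its *index*.

### Quoted results

**(W1) Wadge's lemma for pairs** ([Wa]; [CMM, §4]). Let $E_0,E_1\subseteq X$ be disjoint and let $A\subseteq Y$. Either a continuous map $Y\to X$ sends $A$ into $E_1$ and $Y\setminus A$ into $E_0$, or some $S\le_WY\setminus A$ satisfies $E_1\subseteq S\subseteq X\setminus E_0$.

In particular, $W_\beta\subseteq\Delta_\alpha$ for $\beta<\alpha$, and $A\notin\Delta_\alpha$ iff some $\alpha$-complete set reduces to $A$. Any two $\alpha$-complete sets are equivalent up to complementation.

**(W2) Analysis of self-dual sets** (Wadge, Steel, Van Wesep; [CMM, §5]). We have $A\in\Delta_\alpha$ iff every point has a neighbourhood $U$ with $A|U\in W_\beta$ for some $\beta<\alpha$.

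**(W3) Separation** ([St]; for Borel classes see also [LS]). For $\alpha\ge1$, one of $\Gamma_\alpha,\check\Gamma_\alpha$ has the property that any two disjoint members are separated by a set in $\Delta_\alpha$.

**(W4)** ([Ki, §1.3]). For every $\alpha$ there is an $\alpha$-complete subset of $2^\omega$.

**(W5) Expansions** (Wadge, Louveau, Saint Raymond; proofs for both settings are in [CMM, §§13–18]). For $\xi<\Omega$, let $\Gamma^{(\xi)}$ consist of the preimages of sets in $\Gamma$ under $\mathbf\Sigma^0_{1+\xi}$-measurable maps $\mathcal N\to\mathcal N$. This operation sends non-self-dual Wadge classes to non-self-dual Wadge classes, and it preserves and reflects inclusion. So there is a strictly increasing $e_\xi:\theta\to\theta$ with $W_\alpha^{(\xi)}=W_{e_\xi(\alpha)}$. Let $L_\xi$ be its range. Then:

* (a) $e_\xi\circ e_\eta=e_{\xi+\eta}$, $e_\xi(0)=0$, and $e_\xi(1)$ is the index of $\mathbf\Sigma^0_{1+\xi}$.
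* (b) $\alpha\in L_\xi$ iff $\Gamma_\alpha$ is closed under gluing along countable $\mathbf\Delta^0_{1+\xi}$ partitions of $\mathcal N$. This is the expansion theorem.
* (c) $L_\xi=\bigcap_{\eta<\xi}L_\eta$ for limit $\xi$. In the terminology of [CMM], every non-self-dual class has an exact level.

### Two computations

Lemmas 1 and 2 are essentially due to Wadge [Wa]; see also [Du]. We prove them because indexing conventions vary and we need the exact formulas.

Let $r_A(x)$ be the least $\beta$ such that $A|U\in W_\beta$ for some neighbourhood $U$ of $x$. Put
$$K_\alpha(A)=\{x:r_A(x)\ge\alpha\}.$$
This set is closed. By (W2), it is empty iff $A\in\Delta_\alpha$, and the restriction of $A$ to its complement is in $\Delta_\alpha$. By the Lindelöf property,
$$\text{if }\operatorname{cf}\alpha>\omega\text{ and }A\in\Delta_\alpha,\text{ then }A\in\Delta_\delta\text{ for all sufficiently large }\delta<\alpha.\tag{2}$$

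**Lemma 1.** Let $\operatorname{cf}\delta\le\omega$ and $K=K_\delta(A)$. Then
$$A\in W_{\delta+\beta}\iff A|K\in W_\beta,\qquad A\in\Delta_{\delta+\beta}\iff A|K\in\Delta_\beta.$$

*Proof.* We may assume $\delta>0$ and $K\ne\emptyset$. We show that $A\mapsto A|K_\delta(A)$ induces an isomorphism from the Wadge degrees outside $\Delta_\delta$ onto all Wadge degrees. It commutes with complementation, so it then sends the pair of index $\delta+\beta$ to the pair of index $\beta$. The lemma follows.

Let $A,A'\notin\Delta_\delta$, with corresponding closed sets $K,K'$. A reduction $k$ of $A$ to $A'$ satisfies $r_A(x)\le r_{A'}(k(x))$. It therefore restricts to a reduction of $A|K$ to $A'|K'$.

Conversely, let $k$ reduce $A|K$ to $A'|K'$. Regard both ambient spaces as closed subsets of $\mathcal N$, and write $[s]$ for relative cylinders. For each minimal string $s$ with $[s]\cap K=\emptyset$, choose $x_s\in K$ extending $s{\restriction}(|s|-1)$. Put $V_s=[k(x_s){\restriction}|s|]$. Then $A|[s]\in\Delta_\delta$ and $A'|V_s\notin\Delta_\delta$, so $A|[s]\le_WA'|V_s$. Extend $k$ by these reductions.

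Suppose $y\in[s]$ agrees with $x\in K$ in the first $m$ places. Then $|s|>m$. So $x_s$ agrees with $x$, and $k(y)$ agrees with $k(x_s)$, in the first $m$ places. Hence the extension is continuous, and $A\le_WA'$.

For surjectivity, let $D\subseteq\mathcal N$ be a join of $\beta$-complete sets and their complements, with $\beta$ ranging over a countable cofinal subset of $\delta$. Then $D\in\Delta_\delta$, and $D\notin W_\beta$ for $\beta<\delta$. Given $B\subseteq\mathcal N$, define $A\subseteq(\omega\cup\{*\})^\omega$ as follows. On $\mathcal N$ it equals $B$. For $s\in\omega^{<\omega}$, put $s{*}y$ in $A$ iff $y$, with its stars replaced by zeros, is in $D$. Every neighbourhood of a point of $\mathcal N$ contains a copy of $D$, and outside $\mathcal N$ the set $A$ locally reduces to $D$. So $K_\delta(A)=\mathcal N$ and $A|\mathcal N=B$. ∎

Let $u$ enumerate $\{0\}\cup\{x:\operatorname{cf}x>\omega\}$. These are the ordinals $\Omega y$ with $\operatorname{cf}y\ne\omega$. Thus $u(1)=\Omega$, and for limit $z$,
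$$\sup_{z'<z}u(z')=\Omega z,\qquad u(z)=\begin{cases}\Omega z&\text{if }\operatorname{cf}z>\omega,\\ \Omega(z+1)&\text{if }\operatorname{cf}z=\omega.\end{cases}\tag{3}$$
Each $\psi_\gamma$ is strictly increasing and continuous. Since $\gamma$ is countable, $\operatorname{cf}\psi_\gamma(x)>\omega$ iff $\operatorname{cf}x>\omega$.

**Lemma 2.** For $\gamma<\Omega$ and $z\ge1$, we have $e_{\omega^\gamma}(z)=\psi_\gamma(u(z))$. Equivalently, the nonzero elements of $L_{\omega^\gamma}$ are the indices of uncountable cofinality in the range of $\psi_\gamma$.

*Proof.* First let $\gamma=0$. Suppose $0<\alpha\in L_1$, and let $\delta\le\alpha$ with $\operatorname{cf}\delta\le\omega$. Take a $(\delta+\alpha)$-complete $A\subseteq\mathcal N$ and put $K=K_\delta(A)$. By Lemma 1 we may assume $A|K\in\Gamma_\alpha$. The complement of $K$ splits into clopen sets on which $A$ is in $\Delta_\delta\subseteq\Gamma_\alpha$. Extending the pieces by retractions and applying (W5b) gives $A\in\Gamma_\alpha$. So $\delta+\alpha=\alpha$. This excludes $\delta=\alpha$, so $\operatorname{cf}\alpha>\omega$. Applied to successors $\delta<\alpha$, it shows that $\alpha$ is a power of $\omega$.

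Conversely, let $\alpha$ be a power of $\omega$ of uncountable cofinality, and suppose $\alpha\notin L_1$. By (W5b) and (W1), some $\alpha$-complete $A\in\check\Gamma_\alpha$ is a gluing of $\Gamma_\alpha$ sets along a $\mathbf\Delta^0_2$ partition. Thus $\mathcal N$ is covered by closed sets $F_n$ with $A|F_n\in\Gamma_\alpha\cap\check\Gamma_\alpha=\Delta_\alpha$.

Put $K=K_\alpha(A)$, which is nonempty. By (2), applied off $K$, we have $K=K_\delta(A)$ for some successor $\delta<\alpha$. The Baire category theorem gives a clopen $U$ and an $n$ with $\emptyset\ne U\cap K\subseteq F_n$. By Lemma 1, $A|U\in\Delta_{\delta+\alpha}=\Delta_\alpha$. This contradicts $U\cap K\ne\emptyset$.

Now induct on $\gamma$. Limit steps follow from (W5c). For the successor step put $e=e_{\omega^\gamma}$. By (W5),
$$L_{\omega^{\gamma+1}}=\bigcap_n\operatorname{ran}(e^n).$$
This is the set of fixed points of $e$, because a sequence $z\ge e^{-1}(z)\ge e^{-2}(z)\ge\cdots$ must stabilize and $e$ is injective.

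A nonzero fixed point $z$ has uncountable cofinality, so $z=\psi_\gamma(\Omega z)\ge\Omega z\ge z$. Hence $z>\Omega$ and $\psi_\gamma(z)=z$, which gives $z\in\operatorname{ran}\psi_{\gamma+1}$. Conversely, every $z\in\operatorname{ran}\psi_{\gamma+1}$ is an epsilon number above $\Omega$, so $\Omega z=z$. If also $\operatorname{cf}z>\omega$, then $e(z)=\psi_\gamma(z)=z$. ∎

Together with (W5a) and the Cantor normal form of $\xi$, Lemma 2 gives every $e_\xi$ explicitly.

## 3. Boolean combinations

For $h:2^n\to2$ and $A_i\subseteq X_i$, put
$$h[A_1,\dots,A_n]=\Big\{\vec x\in\prod_iX_i:\ h(\chi_{A_1}(x_1),\dots,\chi_{A_n}(x_n))=1\Big\}.$$

**Lemma 3.** Let $A_i$ be $\alpha_i$-complete, let $x_i\in K_{\alpha_i}(A_i)$, and let $H=h[A_1,\dots,A_n]$. Then $H$ is $\beta$-complete, where $\beta=r_H(\vec x)$.

*Proof.* For every neighbourhood $U_i$ of $x_i$, the set $A_i|U_i$ reduces to $A_i$ and is not in $\Delta_{\alpha_i}$. So it is equivalent to $A_i$. Hence $H\le_WH|U$ for every neighbourhood $U$ of $\vec x$, which gives $H\in W_\beta$. By (W2), $H\notin\Delta_\beta$. ∎

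Let $M(\alpha_1,\dots,\alpha_n)$ be the largest index of $h[A_1,\dots,A_n]$ as $h$ varies. Let $P(\alpha_1,\dots,\alpha_n)$ be its index when $h$ is addition modulo 2. Neither depends on the choice of the complete sets $A_i$. Define
$$\alpha\boxplus\beta=P(\alpha,\beta).$$
This operation is commutative and associative, has neutral element $0$, and satisfies $P(\vec\alpha)=\alpha_1\boxplus\dots\boxplus\alpha_n$.

**Lemma 4.**

1. A set is in $W_{M(\vec\alpha)}$ iff it is a Boolean combination of sets $B_1,\dots,B_n$ with $B_i\in W_{\alpha_i}$. One can take $B_i\le_WA_i$ for any prescribed $\alpha_i$-complete sets $A_i$.
2. In each variable, $M$ is nondecreasing and $P$ is strictly increasing. In particular, $M(\alpha,\beta)\ge\alpha\boxplus\beta\ge\alpha+\beta$.
3. $M(e_\xi(\alpha_1),\dots,e_\xi(\alpha_n))=e_\xi(M(\vec\alpha))$, and likewise for $P$.

*Proof.* The continuous preimages of $h[A_1,\dots,A_n]$ are exactly the $h$-combinations of continuous preimages of the $A_i$. This gives part 1 and the monotonicity of $M$.

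If $\alpha_i'<\alpha_i$, an $\alpha_i'$-complete set and its complement both reduce to $A_i$. So the resulting parity set and its complement both reduce to the original parity set, and its index is strictly smaller. Part 2 follows, using $\alpha\boxplus0=\alpha$.

For part 3, let $\Lambda_i$ and $\Lambda$ be the Wadge classes of $A_i\subseteq\mathcal N$ and of $h[A_1,\dots,A_n]$. A map into $\mathcal N^n$ is $\mathbf\Sigma^0_{1+\xi}$-measurable iff its coordinates are. So $\Lambda^{(\xi)}$ consists exactly of the $h$-combinations of sets from the classes $\Lambda_i^{(\xi)}$. This proves the identity for each $h$, and $e_\xi$ commutes with finite maxima. ∎

Let $C$ be the set of indices $\lambda\ge1$ such that $M(\alpha,\beta)<\lambda$ for all $\alpha,\beta<\lambda$. Put
$$C_\omega=\{\lambda\in C:\operatorname{cf}\lambda=\omega\}.$$

If $\lambda\in C$, then $\Delta_\lambda$ is a Boolean algebra in every space, by (W2). Conversely, suppose $\Delta_\lambda$ is a Boolean algebra in $2^\omega$. Using (W4) and $(2^\omega)^n\cong2^\omega$, we see that $\lambda$ is closed under $M$ in every arity, so $\lambda\in C$.

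The set $C$ contains $1$ and is closed under suprema below $\theta$. By Lemma 4(2), its elements are powers of $\omega$.

For $\mu\ge1$ and $n\geq1$ put
$$\mu_{[n]}=\sup_{\alpha<\mu}\big(M(\underbrace{\alpha,\dots,\alpha}_n)+1\big).$$
Then $\mu=\mu_{[1]}\le\mu_{[2]}\le\cdots$, and
$$\min\{\lambda\in C:\lambda\ge\mu\}=\sup_n\mu_{[n]}.\tag{4}$$
Indeed, the supremum belongs to $C$ by Lemma 4(1), since Boolean combinations can be composed. Every $\lambda\ge\mu$ in $C$ bounds it, by closure under $M$ in every arity.

The next proof adapts the argument for combining derivation sequences in [KL] and [DDW].

**Lemma 5.** If $\lambda\in C$ and $\operatorname{cf}\lambda\le\omega$, then $\lambda\cdot\omega\in C$.

*Proof.* Let $H$ be a Boolean combination of $A,B\in\Delta_{\lambda\omega}$. For finite $i,j,k$ put
$$F_i=K_{\lambda i}(A),\qquad F'_j=K_{\lambda j}(B),\qquad Z_k=\bigcup_{i+j=k}F_i\cap F'_j.$$
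We prove $K_{\lambda k}(H)\subseteq Z_k$ by induction. The case $k=0$ is trivial.

Suppose $x\in K_{\lambda(k+1)}(H)\setminus Z_{k+1}$. By induction, $x\in F_i\cap F_j'$ for some $i+j=k$. Some neighbourhood $U$ of $x$ therefore misses $F_{i+1}\cup F'_{j+1}$. Then
$$U\cap K_{\lambda k}(H)\subseteq U\cap Z_k=U\cap F_i\cap F_j'.$$
Since $A|U\in\Delta_{\lambda i+\lambda}$, Lemma 1 gives $A|(U\cap F_i)\in\Delta_\lambda$. Similarly $B|(U\cap F_j')\in\Delta_\lambda$. As $\lambda\in C$, the restriction of $H$ to $U\cap K_{\lambda k}(H)$ is in $\Delta_\lambda$. Lemma 1 now gives $H|U\in\Delta_{\lambda(k+1)}$, a contradiction.

Finally, $\bigcap_iF_i=\bigcap_jF_j'=\emptyset$, so $\bigcap_kZ_k=\emptyset$. Hence $H\in\Delta_{\lambda\omega}$. ∎

## 4. From functions to ordinals

We always have $\rho(f)\ge1$, with equality iff $f$ is continuous. Also $\operatorname{cf}\rho(f)\le\omega$, by (2), because there are only countably many pairs $p<q$.

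The use of the separation theorem in the next lemma is Kihara's idea [Ki].

**Lemma 6.** If $\alpha<\rho(g)$, there are an $\alpha$-complete $A\subseteq2^\omega$, rationals $p<q$ and a continuous $k:2^\omega\to2^\omega$ such that $g\circ k\ge q$ on $A$ and $g\circ k\le p$ off $A$.

*Proof.* For $\alpha=0$, take $A=\emptyset$, $k$ constant and $p$ large.

Let $\alpha\ge1$ and suppose the conclusion fails. By (W1) and (W4), for every pair of rationals $g$ has a separator in $\Gamma_\alpha$ and a separator in $\check\Gamma_\alpha$. Let $\Lambda$ be the one of these classes given by (W3).

Given rationals $p<s<q$, let $S_1\in\Lambda$ be an $(s,q)$-separator, and let $S_0\in\Lambda$ be the complement of a $(p,s)$-separator. Then
$$\{g\ge q\}\subseteq S_1\subseteq\{g>s\},\qquad\{g\le p\}\subseteq S_0\subseteq\{g<s\}.$$
A $\Delta_\alpha$ set separating $S_1$ from $S_0$ is a $(p,q)$-separator. So $\rho(g)\le\alpha$, a contradiction. ∎

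**Proposition 7.** Fix $p<q$. Correct $(p,q)$-answers for $f$ can be obtained from $n$ queries to $g$ and finitely many input bits iff $f$ has a $(p,q)$-separator in $\Delta_{\rho(g)_{[n]}}$. Consequently,
$$f\le_{\mathbf{tt}n}g\iff\rho(f)\le\rho(g)_{[n]}.$$

*Proof.* Suppose the queries $(k_i,p_i,q_i)$ and the table $h$ work. Choose $(p_i,q_i)$-separators $S_i\in\Delta_{\rho(g)}$ for $g$. The bits $\chi_{S_i}(k_i(x))$ are correct answers to the queries. Therefore
$$S=\{x:\ h(x{\restriction}m,\chi_{S_1}(k_1(x)),\dots,\chi_{S_n}(k_n(x)))=1\}$$
is a $(p,q)$-separator for $f$, where $m$ is the number of input bits read. Near any point, $S$ is a Boolean combination of $n$ sets in $W_\alpha$ for some $\alpha<\rho(g)$. By (W2), $S\in\Delta_{\rho(g)_{[n]}}$.

Conversely, let $S$ be a separator in this class. By (W2) and compactness, there are $m$ and $\alpha<\rho(g)$ such that $S|[s]\in W_{M(\alpha,\dots,\alpha)}$ for every $s\in2^m$. Apply Lemma 6 to $\alpha$, obtaining $A$, $k$ and $p'<q'$.

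By Lemma 4(1), $S|[s]$ is a Boolean combination of sets $k_{s,i}^{-1}(A)$, $1\le i\le n$, with $k_{s,i}$ continuous on $[s]$. Let $k_i=\bigcup_sk_{s,i}$. The only correct answer to the query $(k\circ k_i,p',q')$ is $\chi_A(k_i(x))$. These $n$ bits and $x{\restriction}m$ determine $\chi_S(x)$. ∎

From now on put
$$\bar\rho(f)=\min\{\lambda\in C:\lambda\ge\rho(f)\}.$$
Section 5 shows that this agrees with the definition in Theorem A.

**Theorem 8.** In either setting, the constant functions form the least $\mathbf{tt}$-degree, and $\bar\rho$ induces an isomorphism from the other degrees onto $\{1\}\cup C_\omega$. Under AD, the order type is $\Theta$.

*Proof.* The assertion about constants is immediate. If $g$ is nonconstant, each input bit can be obtained by a query to $g$. By (4), (W2) and compactness, a subset of $2^\omega$ is in $\Delta_{\bar\rho(g)}$ iff it is in some $\Delta_{\rho(g)_{[n]}}$. Proposition 7 therefore gives
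$$f\le_{\mathbf{tt}}g\iff\rho(f)\le\bar\rho(g)\iff\bar\rho(f)\le\bar\rho(g).$$
Since $\operatorname{cf}\rho(g)\le\omega$, formula (4) gives $\operatorname{cf}\bar\rho(g)\le\omega$.

Every index $\lambda\ge1$ of cofinality at most $\omega$ is the rank of a nonconstant function. For $\lambda=1$, take a continuous one. Otherwise write $\lambda=\sup_n(\alpha_n+1)$, choose $\alpha_n$-complete sets $A_n\subseteq2^\omega$, and put
$$f(0^\omega)=0,\qquad f(0^n1x)=2^{-n}\chi_{A_n}(x).$$
Each set $\{f\ge q\}$ is in $\Delta_\lambda$, and $A_n$ reduces to every $(0,2^{-n})$-separator. So $\rho(f)=\lambda$. This proves surjectivity.

Under AD the order type is at most $\Theta$. For the lower bound we use Solovay's diagonal argument [So]. Fix a coding by $x\in2^\omega$ of all operations $\Phi_x$ that form a finite Boolean combination of continuous preimages of a set. Put $J(B)=\{x:x\notin\Phi_x(B)\}$. Given a surjection $\pi:2^\omega\to\kappa$, define
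$$A_\beta=J\big(\{x\oplus y:\pi(x)<\beta,\ y\in A_{\pi(x)}\}\big)\qquad(\beta<\kappa).$$
For $\beta'<\beta$, the set $A_\beta$ is not a finite Boolean combination of continuous preimages of $A_{\beta'}$. So $\chi_{A_\beta}\not\le_{\mathbf{tt}}\chi_{A_{\beta'}}$. By linearity, these degrees form an increasing sequence of length $\kappa$. ∎

**Remark 9.** For Baire 1 functions, $\rho(f)=|f|$; compare [Ki]. Recall the definition of $|f|$. Given $p<q$, start with $Q^0=2^\omega$, put
$$Q^{\nu+1}=\overline{Q^\nu\cap\{f\le p\}}\cap\overline{Q^\nu\cap\{f\ge q\}},$$
and intersect at limits. Then $|f|$ is the supremum, over all pairs, of the least $\nu$ with $Q^\nu=\emptyset$.

For $\chi_A$ and the pair $(0,1)$, Lemma 1 gives $Q^\nu=K_\nu(A)$ for countable $\nu$. For general $f$, every separator $S$ satisfies $Q^\nu\subseteq K_\nu(S)$, so $|f|\le\rho(f)$. If $\alpha<\rho(f)$, the map of Lemma 6 sends $K_\nu(A)$ into $Q^\nu$, by induction on $\nu$. Thus $Q^\alpha\ne\emptyset$ and $\alpha<|f|$.

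## 5. Proof of Theorem A

We now compute $C$.

**Proposition 10.** The following hold in either setting.

1. Let $\gamma,\eta<\Omega$ and $y<\theta$, and suppose $x=\Omega y+\eta$ has cofinality at most $\omega$. Then $\psi_\gamma(x)\in C$ iff $y\in C_\omega\cup\{0\}$.
2. For $\xi<\Omega$, we have $e_\xi(z)\in C$ iff $z\in C$.

*Proof.* Write $e=e_{\omega^\gamma}$. By Lemma 2, $\psi_\gamma(\Omega y+\eta)<e(y+1)$, so the ordinals in part 1 are below $\theta$.

*Part 1, necessity.* Suppose $\nu=\psi_\gamma(x)\in C$ and $y\ge1$. Let $z$ be least with $e(z)\ge\nu$. As $\operatorname{cf}x\le\omega$, we have $x>\Omega$. So $e(1)<\nu$ and $z\ge2$. For $\alpha,\beta<z$, Lemma 4(3) gives
$$e(M(\alpha,\beta))=M(e(\alpha),e(\beta))<\nu.$$
Thus $z\in C$, and in particular $z$ is a limit. By Lemma 2 and (3),
$$\Omega z\le x\le u(z).$$
The last inequality is strict, because the cofinalities differ. By (3) again, $\operatorname{cf}z=\omega$ and $\Omega z\le x<\Omega(z+1)$. Hence $y=z\in C_\omega$.

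*Part 1, sufficiency.* We induct on $\gamma$ and, for fixed $\gamma$ and $y$, on $\eta$.

If $y\in C_\omega$, then $\psi_\gamma(\Omega y)=\sup_{z<y}e(z)$. This ordinal is in $C$, because $M(e(z),e(z))=e(M(z,z))$ and $M(z,z)<y$ for $z<y$. Limit values of $\eta$ are handled by closure of $C$ under suprema.

It remains to treat $\psi_\gamma(0)$ and the step from $\psi_\gamma(x)$ to $\psi_\gamma(x+1)$. For $\gamma=0$, use $1\in C$ and Lemma 5.

For $\gamma>0$, let $\nu$ be the ordinal in question. Put $y_0=\omega$ if $\nu=\psi_\gamma(0)$, and $y_0=\psi_\gamma(x)$ if $\nu=\psi_\gamma(x+1)$. In both cases $y_0\in C_\omega$. Let $(\delta_n)$ list the ordinals below $\gamma$, each infinitely often, and set
$$y_{n+1}=\psi_{\delta_n}(\Omega y_n+1).$$
This sequence is strictly increasing, and its terms belong to $C_\omega$ by induction on $\gamma$. They stay below $\nu$, since $\nu$ is an epsilon number above $\Omega$ fixed by each $\psi_{\delta_n}$. Their supremum exceeds $\Omega$ and $y_0$, and by continuity it is fixed by every $\psi_\delta$ with $\delta<\gamma$. So the supremum is $\nu$, and $\nu\in C$.

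*Part 2.* If $e_\xi(z)\in C$, then $z\in C$ by Lemma 4(3). For the converse, (W5a) lets us assume $\xi=\omega^\gamma$. Let $z\in C$.

If $\operatorname{cf}z>\omega$, then $e(z)=\sup_{z'<z}e(z')$, which is in $C$ by Lemma 4(3), as above. Otherwise put $y=0$ if $z=1$, and $y=z$ if $z\in C_\omega$. Then
$$e(z)=\psi_\gamma(\Omega(y+1))=\sup_{\eta<\Omega}\psi_\gamma(\Omega y+\eta),$$
which is in $C$ by part 1. ∎

*Proof of Theorem A.* Work in the Borel setting. By Theorem 8 it suffices to show $C_\omega=G$. Proposition 10(1) shows that $C_\omega$ has the closure property defining $G$. So $G\subseteq C_\omega$.

For the reverse inclusion, induct on $\lambda\in C_\omega$. We know that $\lambda$ is a power of $\omega$. If it is countable, it is $\psi_0(\eta)$ with $0<\eta<\Omega$, and so lies in $G$.

Suppose $\lambda>\Omega$. Every Borel set lies in some $\mathbf\Sigma^0_{1+\omega^\delta}$, so for some $\delta<\Omega$,
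$$\lambda\le e_{\omega^\delta}(1)=\psi_\delta(\Omega)<\psi_{\delta+1}(0).$$
The ranges of the $\psi_\gamma$ decrease, and at limits they are intersections. Hence there is a largest $\gamma$ such that $\lambda=\psi_\gamma(x)$ for some $x$. Maximality gives $x<\lambda$. Also $\operatorname{cf}x\le\omega$.

Write $x=\Omega y+\eta$ with $\eta<\Omega$. By Proposition 10(1), $y\in C_\omega\cup\{0\}$. Since $y<\lambda$, induction gives $y\in G\cup\{0\}$. Hence $\lambda\in G$. ∎

## 6. Proof of Theorem B

From now on we work in the Borel setting.

Let $c:T\to C$ be the increasing enumeration of $C$. It is continuous, and $c(0)=1$. By (4), each $c(\tau+1)$ has cofinality $\omega$. Thus $\operatorname{cf}c(\tau)>\omega$ iff $\operatorname{cf}\tau>\omega$.

By Proposition 10(2), the map $\tilde e_\xi=c^{-1}\circ e_\xi\circ c$ is the increasing enumeration of
$$R_\xi=\{\tau<T:c(\tau)\in L_\xi\}.$$
Moreover $\tilde e_\xi\circ\tilde e_\eta=\tilde e_{\xi+\eta}$. We claim that for $\zeta<\Omega$,
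$$R_{1+\zeta}=\{\Omega^\zeta\sigma:\operatorname{cf}\sigma>\omega\}\cap T,\qquad\text{equivalently}\qquad\tilde e_{1+\zeta}(\tau)=\Omega^\zeta u(1+\tau).\tag{5}$$

For $\zeta=0$, this follows from Lemma 2, because every element of $C$ is a power of $\omega$.

For the successor step, use $R_{1+\zeta+1}=\tilde e_{1+\zeta}[R_1]$. For $\sigma\in R_1$, the induction hypothesis and (3) give $\tilde e_{1+\zeta}(\sigma)=\Omega^{\zeta+1}\sigma$, as required.

Let $\zeta$ be a limit. By (W5c) and induction, $R_{1+\zeta}$ consists of the $\tau<T$ of uncountable cofinality that are left-divisible by $\Omega^{\zeta'}$ for all $\zeta'<\zeta$. By Cantor normal form in base $\Omega$, the divisibility condition says that $\tau=\Omega^\zeta\sigma$ for some $\sigma$. Since $\operatorname{cf}\Omega^\zeta=\omega$, this product has uncountable cofinality iff $\sigma$ does. This proves (5).

Taking $\tau=0$ in (5), we find that the index of $\mathbf\Sigma^0_{2+\zeta}$ is
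$$e_{1+\zeta}(1)=c(\Omega^{\zeta+1}).$$

A function is of Baire class $\xi\geq1$ iff it is $\mathbf\Sigma^0_{\xi+1}$-measurable [Ke, 24.3]. By separation for $\mathbf\Pi^0_{\xi+1}$ [Ke, 22.16], this holds iff it has $\mathbf\Delta^0_{\xi+1}$ separators for all pairs.

Choose $\zeta$ with $2+\zeta=\xi+1$. By Theorem 8, the nonconstant degrees of Baire class $\xi$ are order-isomorphic to
$$\{\tau<\Omega^{\zeta+1}:\operatorname{cf}\tau\le\omega\}.$$
This set contains all successors below the limit ordinal $\Omega^{\zeta+1}$, so its order type is $\Omega^{\zeta+1}$. Adding the constant degree at the bottom does not change the type.

For finite $\xi$ we have $\zeta+1=\xi$. For infinite $\xi$ we have $\zeta+1=\xi+2$. These initial segments exhaust the Borel degrees, whose order type is therefore $\Omega^\Omega$. ∎

## 7. Proof of Theorem C

By Proposition 7, it remains to compute $M$. We show that parity is always an optimal truth table, and we compute its index.

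Decompose each index as $\alpha=\alpha^-+\alpha^*$ in the following way.

* If $\operatorname{cf}\alpha\le\omega$, put $\alpha^-=\alpha$ and $\alpha^*=0$.
* Otherwise write $\alpha=\omega^{x_1}+\dots+\omega^{x_k}$ with $x_1\ge\dots\ge x_k$. Put $\alpha^*=\omega^{x_k}$, and let $\mu$ be the sum of the preceding terms. Put $\alpha^-=\mu$ if $\operatorname{cf}\mu\le\omega$, and $\alpha^-=\mu+1$ otherwise.

In all cases $\operatorname{cf}\alpha^-\le\omega$. By Lemma 2, $\alpha^*\in L_1$, and $\alpha^*=\alpha$ iff $\alpha\in L_1$.

**Theorem 11.** On Borel indices, $M(\alpha_1,\dots,\alpha_n)=\alpha_1\boxplus\dots\boxplus\alpha_n$. The operation $\boxplus$ is determined by $0\boxplus0=0$ and the rules
$$e_\xi(\alpha)\boxplus e_\xi(\beta)=e_\xi(\alpha\boxplus\beta),\tag{6}$$
$$\alpha\boxplus\beta=\sup\Big(\{(\alpha'\boxplus\beta)+1:\alpha'<\alpha^-\}\cup\{(\alpha\boxplus\beta')+1:\beta'<\beta^-\}\Big)+(\alpha^*\boxplus\beta^*).\tag{7}$$

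*Proof.* Write $\vec\alpha[i/\beta]$ for $\vec\alpha$ with its $i$th entry replaced by $\beta$, and put $\vec\alpha^{\,*}=(\alpha_1^*,\dots,\alpha_n^*)$. For $N\in\{M,P\}$ define
$$\delta_N=\sup\{N(\vec\alpha[i/\beta])+1:\ 1\le i\le n,\ \beta<\alpha_i^-\}.$$
By monotonicity, $\operatorname{cf}\delta_N\le\omega$. We first prove
$$\delta_P+P(\vec\alpha^{\,*})\ \le\ P(\vec\alpha)\ \le\ M(\vec\alpha)\ \le\ \delta_M+M(\vec\alpha^{\,*}).\tag{8}$$
Fix $\alpha_i$-complete sets $A_i\subseteq\mathcal N$.

*Upper bound.* Let $H=h[A_1,\dots,A_n]$ for an arbitrary $h$. Put $F_i=K_{\alpha_i^-}(A_i)$ and $F=\prod_iF_i$. By Lemma 1, $A_i|F_i\in W_{\alpha_i^*}$. So $H|F\in W_{M(\vec\alpha^{\,*})}$.

If $\vec x\notin F$, then $\beta=r_{A_i}(x_i)<\alpha_i^-$ for some $i$. Hence
$$r_H(\vec x)\le M(\vec\alpha[i/\beta])<\delta_M.$$
Thus $K_{\delta_M}(H)\subseteq F$. Lemma 1 gives $H\in W_{\delta_M+M(\vec\alpha^{\,*})}$.

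*Lower bound.* Put $E_i=K_{\alpha_i}(A_i)$. We claim that $A_i|E_i\notin\Delta_{\alpha_i^*}$. If $\operatorname{cf}\alpha_i\le\omega$, this just says that $E_i\ne\emptyset$. Otherwise (2) gives a successor $\delta$ with $\alpha_i^-\le\delta<\alpha_i$ and $E_i=K_\delta(A_i)$. Since $\delta+\alpha_i^*=\alpha_i$, the claim follows from Lemma 1.

Let $H$ be the parity set of the $A_i$, and put $E=\prod_iE_i$. By the claim, some $\alpha_i^*$-complete set reduces to $A_i|E_i$ for each $i$. Therefore $H|E\notin\Delta_{P(\vec\alpha^{\,*})}$.

For $\vec x\in E$, Lemma 3 and strict monotonicity give $r_H(\vec x)=P(\vec\alpha)\ge\delta_P$. So $E\subseteq K_{\delta_P}(H)$. Lemma 1 gives $H\notin\Delta_{\delta_P+P(\vec\alpha^{\,*})}$. This proves (8).

Now we prove $M(\vec\alpha)=P(\vec\alpha)$ by induction on $\vec\alpha$ in the coordinatewise order. The zero tuple is trivial.

Suppose some $\alpha_i\notin L_1$. Then $\vec\alpha^{\,*}$ and all the tuples defining $\delta_N$ are strictly below $\vec\alpha$. By induction the two ends of (8) agree.

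Suppose instead that all $\alpha_i$ are in $L_1$ and are not all zero. The least nonzero element of $L_\xi$ is $e_\xi(1)$, and these ordinals are cofinal in $\theta$. By (W5c), there is a largest $\xi<\Omega$ with all $\alpha_i\in L_\xi$. Write $\alpha_i=e_\xi(\beta_i)$. By maximality, some $\beta_i\notin L_1$. Thus $\vec\beta$ is strictly below $\vec\alpha$. By induction and Lemma 4(3),
$$M(\vec\alpha)=e_\xi(M(\vec\beta))=e_\xi(P(\vec\beta))=P(\vec\alpha).$$

Hence $M=P$, and equality holds throughout (8). This gives (7), while (6) is Lemma 4(3). The same induction shows that these rules determine $\boxplus$. ∎

For countable ordinals, (7) is the usual recursion for the natural sum. Theorem C now follows from Proposition 7. ∎

Beyond the countable ordinals the two operations differ. For example, $\Omega\boxplus1=\Omega\cdot2$ and $\Omega\boxplus\Omega=\Omega^2$, although $\Omega^\omega\boxplus\Omega^\omega=\Omega^\omega\cdot2$.

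**Corollary 12.** Let $g$ be a discontinuous Borel function. If $\rho(g)\in G$, then $f\le_{\mathbf{tt}}g$ implies $f\le_{\mathbf{tt1}}g$. Otherwise, for every $n\geq1$ there is $f$ with $f\le_{\mathbf{tt}(n+1)}g$ and $f\not\le_{\mathbf{tt}n}g$.

*Proof.* The first assertion follows from Theorems A and C. For the second, let $\mu=\rho(g)\notin C$. Choose $\alpha<\mu$ with $\alpha\boxplus\alpha\ge\mu$. Strict monotonicity shows that $\mu_{[n]}$ is at most the $2n$-fold $\boxplus$-sum of $\alpha$. So $\mu_{[n]}<\mu_{[2n]}$.

If $\mu_{[n+1]}=\mu_{[n]}$, associativity and monotonicity would give $\mu_{[m+1]}=\mu_{[m]}$ for all $m\ge n$, a contradiction. Now take $f$ with $\rho(f)=\mu_{[n+1]}$, as in the proof of Theorem 8. ∎

## 8. Two further consequences

### Function algebras

Kechris and Louveau [KL] showed that the bounded Baire 1 functions of rank at most $\omega^\xi$ form a Banach algebra. We can now extend this family through all Baire classes and show that the resulting list is complete.

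Call an algebra of functions on $2^\omega$ *stable* if it contains $f\circ k$ whenever it contains $f$ and $k:2^\omega\to2^\omega$ is continuous.

**Corollary 13.** The stable, uniformly closed, unital algebras of bounded Borel functions $2^\omega\to\mathbb R$ are exactly the constants, the algebra of all bounded Borel functions, and the algebras
$$\mathcal A_\lambda=\{f\text{ bounded}:\rho(f)\le\lambda\}\qquad(\lambda\in C).$$
They are well-ordered by inclusion in type $\omega_1^{\omega_1}+1$.

*Proof.* Let $\lambda\in C$. We show that $\mathcal A_\lambda$ is the closed linear span of $\{\chi_S:S\in\Delta_\lambda\}$, and hence is a stable closed algebra.

If $0\le f\le1$ and $S_j$ is a $(j/m,(j+1)/m)$-separator, then $\frac1m\sum_{j<m}\chi_{S_j}$ is within $1/m$ of $f$. Rescaling gives one inclusion. For the other, if $s$ is in the span and $\|s-f\|_\infty<(q-p)/2$, then $\{s>(p+q)/2\}$ is a $(p,q)$-separator in $\Delta_\lambda$.

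Conversely, let $\mathcal A$ be a stable closed unital algebra with a nonconstant member. Put $\lambda=\sup_{g\in\mathcal A}\rho(g)$. By polynomial approximation, $\phi\circ g\circ k\in\mathcal A$ whenever $g\in\mathcal A$ and $\phi,k$ are continuous. So $\mathcal A$ contains the indicators of clopen sets. By Lemma 6, it also contains the indicators of all sets in $W_\alpha$ for $\alpha<\lambda$.

If $\lambda=\theta$, then $\mathcal A$ contains all bounded Borel functions. Otherwise, (W2) and compactness show that $\chi_S\in\mathcal A$ iff $S\in\Delta_\lambda$. Thus $\Delta_\lambda$ is a Boolean algebra in $2^\omega$, so $\lambda\in C$ and $\mathcal A=\mathcal A_\lambda$.

The $\mathcal A_\lambda$ are distinct by (W4), and $C$ has order type $\Omega^\Omega$ by Section 6. ∎

### Functions on Baire space

Define $\le_{\mathbf{tt}}$ in the same way for functions on $\mathcal N$, the domain through which [Ki] treats general Polish spaces.

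**Corollary 14.** For discontinuous Borel functions on $\mathcal N$, the value $\bar\rho=\lambda\in G$ is taken on exactly two consecutive $\mathbf{tt}$-degrees, and smaller values of $\bar\rho$ give smaller degrees. The order types of Theorem B are unchanged.

*Proof.* Let $\bar\rho(g)=\lambda$ and put $W_{<\lambda}=\bigcup_{\beta<\lambda}W_\beta$. Both $W_{<\lambda}$ and $\Delta_\lambda$ are Boolean algebras. Lemma 6 holds on $\mathcal N$ with the same proof. So, by (4) and Lemma 4(1), finitely many queries to $g$ decide any set in $W_{<\lambda}$.

Suppose $g$ has separators in $W_{<\lambda}$ for all pairs. Answering queries by these separators shows that $f\le_{\mathbf{tt}}g$ iff $f$ has the same property.

Otherwise some pair $(p,q)$ has no separator in $W_{<\lambda}$. By (W1), every set in $W_{<\lambda}$ is the answer set of a single query using this pair. By (W2) and gluing along a countable clopen partition, so is every set in $\Delta_\lambda$. In this case $f\le_{\mathbf{tt}}g$ iff $\rho(f)\le\lambda$.

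Both cases occur. For the first, compose a function of rank $\lambda$ on $2^\omega$ with a retraction $\mathcal N\to2^\omega$. For the second, take $\chi_D$ with $D\in\Delta_\lambda\setminus W_{<\lambda}$, as in Lemma 1. Finally, doubling points in a well-order of limit type does not change its type. ∎
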